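\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{algo}{Greedy sorting into heaps}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\bar{\mathbb{P}}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\dr}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp large deviations for the number of heaps\\ inside a random sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant and Singh showed that the number $\dr(n)$ of heaps needed to sort $n$ random labels is almost surely equivalent to $c_\mu\log n$. For the same offspring distributions, with no moment assumption, we prove a full large deviation principle and give an asymptotic equivalent of $\P\{\dr(n)=k\}$ for $k$ of order $\log n$. For $d$-ary heaps, this equivalent holds for every positive value of $k/\log n$. In general the lower tail may undergo a phase transition, and we characterize the distributions for which it does. We also obtain the exact rate in the almost-sure convergence.
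\end{abstract}

\noindent{\bf MSC 2010 Classification:} 60F10, 60F15, 60G55, 60K35.\\
\noindent{\bf Keywords:} Hammersley's process; Heap sorting; Large deviations; Local limit theorem; Regeneration; Phase transition.

\section{Introduction}

A uniform permutation of size $n$ can be split into about $2\sqrt n$ increasing subsequences, and no fewer: this is the answer to Ulam's problem. Byers \emph{et al.} \cite{Byers} replaced increasing subsequences by subsequences that can be stored in a heap, and Istrate and Bonchi\c{s} \cite{IB} studied the corresponding partition problem. We work with the version of their model due to Basdevant, Gerin, Gou\'er\'e and Singh \cite{BGGS}. Let $\mu\ne\delta_1$ be a probability measure on $\N=\{1,2,\ldots\}$. The \emph{labels} $U_i$ are uniform on $[0,1]$, the \emph{capacities} $\nu_i$ are copies of a variable $\nu$ with law $\mu$, and all of them are independent.

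\begin{algo}\
\begin{itemize}
\item Vertex $i$ arrives at time $i$, with label $U_i$ and $\nu_i$ lives.
\item Among the earlier vertices which have a life left and a label below $U_i$, the one with the largest label becomes its parent and loses a life.
\item When there is no candidate, vertex $i$ becomes the root of a new tree.
\end{itemize}
\end{algo}

Let $\dr(n)$ be the number of trees after $n$ steps. Logarithmic growth was predicted in \cite{IB}, where finding the distribution of $\dr(n)$ is listed as an open problem. It was proved in \cite{BGGS} that $\E[\dr(n)]\sim c_\mu\log n$ for some $c_\mu\in(1,\infty)$. Basdevant and Singh \cite{BS} then showed, by an ergodic argument which gives no rate, that
\begin{equation}\label{LLN}
\dr(n)/\log n\longrightarrow c_\mu\qquad\hbox{a.s. and in $L^1$.}
\end{equation}
Our main result describes the law of $\dr(n)$ on the logarithmic scale, both near $c_\mu\log n$ and far from it.

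\begin{theo}\label{theo:main}
Let $\mu\neq\delta_1$. For every $\theta\in\R$, the limit
$$\Lambda(\theta)=\lim_{n\to\infty}\frac{\log\E[e^{\theta\dr(n)}]}{\log n}$$
exists and is finite. There is $\theta_c\in[-\infty,0)$ such that $\Lambda$ is constant on $(-\infty,\theta_c]$ and analytic, with $\Lambda''>0$, on $(\theta_c,\infty)$. Set $I(x)=\sup_\theta(\theta x-\Lambda(\theta))$ and $x_c=\lim_{\theta\downarrow\theta_c}\Lambda'(\theta)$.
\begin{enumerate}
\item[\textup{(i)}] There is an analytic function $\psi>0$ on $(\theta_c,\infty)$ such that each $\theta_0>\theta_c$ has a complex neighbourhood on which, uniformly and for some $\delta>0$,
$$\E[e^{\theta\dr(n)}]=\psi(\theta)\,n^{\Lambda(\theta)}\big(1+O(n^{-\delta})\big).$$
\item[\textup{(ii)}] Uniformly over the integers $k$ for which $x=k/\log n$ stays in a compact subset of $(x_c,\infty)$, and with $\theta$ defined by $\Lambda'(\theta)=x$,
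$$\P\{\dr(n)=k\}=\frac{\psi(\theta)}{\sqrt{2\pi\Lambda''(\theta)\log n}}\;n^{-I(x)}\Big(1+O\Big(\frac1{\log n}\Big)\Big).$$
\item[\textup{(iii)}] The sequence $\dr(n)/\log n$ satisfies the large deviation principle on $\R$ with speed $\log n$ and rate function $I$.
\end{enumerate}
\end{theo}

The threshold $\theta_c$ can be finite, and the second theorem says exactly when. Define
$$\rho=\limsup_{k\to\infty}\P\{\nu\ge k\}^{1/k}\in[0,1].$$

\begin{theo}\label{theo:trans}
We have $\theta_c>-\infty$ if and only if
\begin{equation}\label{crit}
\rho>0\qquad\hbox{and}\qquad\sum_{k\ge1}\rho^{-k}\,\P\{\nu\ge k\}<\infty.
\end{equation}
If \eqref{crit} fails, then $x_c=0$. Moreover, $I(0)=1-\Lambda(\log\rho)$ if $\rho>0$, and $I(0)=\infty$ if $\rho=0$.
\end{theo}

Thus (i) holds for all real $\theta_0$, and (ii) on all of $(0,\infty)$, for $d$-ary heaps, for geometric capacities and for capacities with infinite mean. In contrast, if $\nu$ has a finite mean but no exponential moment, $\Lambda$ is not analytic on $\R$. We have no closed form for $\Lambda$, and for $x\le x_c$ we only obtain the logarithmic estimate (iii).

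The point $\theta=0$ always lies in the analytic range. This leads to the following sharp form of \eqref{LLN}.

\begin{cor}\label{cor}
Let $\mu\ne\delta_1$. For some $\delta>0$ and every $j\ge1$, the $j$-th cumulant of $\dr(n)$ equals $\Lambda^{(j)}(0)\log n+(\log\psi)^{(j)}(0)+O(n^{-\delta})$. In particular $c_\mu=\Lambda'(0)>x_c$. Furthermore, for both choices of sign,
$$\limsup_{n\to\infty}\ \pm\frac{\dr(n)-c_\mu\log n}{\sqrt{2\log n\,\log\log\log n}}=\sqrt{\Lambda''(0)}\in(0,\infty)\qquad\hbox{a.s.}$$
\end{cor}

As in \cite{BGGS,BS}, we use a Poisson embedding together with its scaling and monotonicity properties. The new ingredient is a family of scales at which the creation of roots restarts independently of the past. We show that these scales remain frequent when the law is tilted by $e^{\theta\dr(n)}$, for any $\theta>\theta_c$. The only obstruction is that a few early vertices of very large capacity may adopt almost all the roots, and this is what causes the transition.

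Several general ideas are borrowed. Our regeneration times look into the future, like those of Sznitman and Zerner \cite{SZ}. We produce them by local modifications, as in Kesten's pattern theorem \cite{Kesten}, and exploit them as in Ornstein--Zernike theory \cite{CC}. The passage from (i) to (ii) is the saddle point argument for quasi-powers, see Hwang \cite{Hwang}. Finally, \eqref{crit} is analogous to the criterion for a transition in pinning models \cite{Giac}.

\section{Moment estimates for the process on the quarter-plane}

An \emph{atom} is a triple $\xi=(u,t,\nu_\xi)$ made of a label, an arrival time and a capacity. Let $\omega$ be a finite set of atoms with distinct labels and distinct times, and run the algorithm on it. We write $R(\omega)$ for the number of roots, and $N_\omega(v)$ for the number of lives left, at the end, at labels strictly below $v$.

Write $\xi\prec\xi'$ if both the label and the time of $\xi$ are strictly smaller than those of $\xi'$. The \emph{shadow} of an antichain $A$ is $S(A)=\{\xi:\xi\prec\xi'\hbox{ for some }\xi'\in A\}$, and we set $S(A,v)=S(A)\cup\{u<v\}$. For $v=0$, the first formula below is a deficiency version of Hall's theorem; see \cite{Balogh} for the link between heaps and flows.

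\begin{lem}\label{lem:var}
For $v\ge0$,
\begin{equation}\label{var}
R(\omega)-N_\omega(v)=\max_A\Big(|A|-\sum_{\xi\in\omega\cap S(A,v)}(\nu_\xi-1)\Big),
\end{equation}
where $A$ ranges over the antichains of $\omega\cap\{u\ge v\}$, including the empty one. If all atoms of $\omega'$ arrive after those of $\omega$, then
\begin{equation}\label{comp}
R(\omega\cup\omega')=R(\omega)+\max_{v\ge0}\big(R(\omega'\cap\{u\le v\})-N_\omega(v)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $G(v)$ be the left side of \eqref{var}, and add a last atom with label $U$ and capacity $\nu$. If $v>U$, then $G(v)$ changes by $1-\nu$. Let $v\le U$. If there is a life in $[v,U)$, then $G(v)\ge G(U)+1$ and $G(v)$ does not change. Otherwise $G(v)=G(U)$ and $G(v)$ increases by one. In both cases $G(v)$ becomes $\max(G(v),G(U)+1)$. The right side obeys the same recursion, according to whether $A$ contains the new atom or not. This proves \eqref{var}.

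For \eqref{comp}, fix the part of $A$ lying in $\omega'$ and let $v$ be its largest label ($0$ if it is empty). The best contribution of $\omega$ is then $G(v)$, which is non-increasing in $v$.
\end{proof}

Take $v=0$ in \eqref{var}. We see that $R$ is unchanged when labels and times are exchanged, and that
\begin{equation}\label{lip}
1-\nu_\xi\le R(\omega\cup\{\xi\})-R(\omega)\le1.
\end{equation}
We also recover the optimality of the algorithm. Indeed, in any forest on $\omega$ which respects $\prec$ and the capacities, the non-root vertices in $A\cup S(A)$ have their parents in $S(A)$, so the forest has at least $R(\omega)$ roots.

We shall use two monotonicity properties, known from \cite{IB,BGGS}.
\begin{itemize}
\item[(M1)] If we add atoms earlier than all those of $\omega$, no atom of $\omega$ turns into a root or ends with fewer lives. This is because each step of the algorithm preserves inclusion between multisets of lives.
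\item[(M2)] If we add atoms with labels smaller than all those of $\omega$, the lives of the atoms of $\omega$ do not change, and only the roots of $\omega$ can attach to the new atoms.
\end{itemize}

From now on, $\Xi$ is a Poisson process on $(0,\infty)^2\times\N$ with intensity $du\,dt\,\mu$. We identify a region with the set of atoms it contains, and write
$$R(v;s,t)=R((0,v]\times(s,t]),\qquad R(t)=R(1;0,t).$$
Then $R(t)=\dr(K_t)$, where $K$ is a unit rate Poisson process independent of $\dr$. For any rectangle $Q$, the variable $R(Q)$ has the law of $R(\area Q)$. Exchanging the axes in (M1) shows that, for $0\le x\le y\le v$ and any bounded time interval $J$,
\begin{equation}\label{transp}
0\le R((0,v]\times J)-R((0,y]\times J)\le R((x,v]\times J)-R((x,y]\times J).
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line. For $v>0$ and $h>1$, define
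$$N^*(v)=\inf_{w\ge v}N_{(0,w]\times(0,1]}(v),\qquad Y_h=\sup_{w>0}\big(R(w;0,h)-R(w;0,1)\big).$$
Note that $N^*$ is non-decreasing.

\begin{prop}\label{prop:mom}
For each $\theta>0$,
$$\E[e^{\theta R(t)}]\le e(1+t)^C,\qquad\E[e^{-\theta N^*(v)}]\le Ce^{-cv},\qquad\E[e^{\theta Y_h}]<\infty.$$
\end{prop}

\begin{proof}
Given a rectangle $Q$, let $\int dA$ denote the sum over $k\ge0$ of the Lebesgue integrals over its antichains of $k$ points. The Mecke formula \cite[Chapter 4]{LP} states that $\E\sum_Af(A,\Xi\setminus A)=\int\E f(A,\Xi)\,dA$ for $f\ge0$. Here the sum is over the antichains of atoms in $Q$, and on the right the points of $A$ carry independent capacities. For $z>0$ and $\gamma\in(0,1]$, we have
\begin{equation}\label{integral}
\int z^{|A|}e^{-\gamma\area(S(A)\cap Q)}dA\le e\,(1+\area Q)^{z/\gamma}.
\end{equation}
To see this, take $Q=(0,x]\times(0,1]$. If the points of $A$ satisfy $u_1>\dots>u_k$ and $0=t_0<t_1<\dots<t_k$, the shadow has area $\sum u_i(t_i-t_{i-1})$. Bound $\one_{t_k\le1}$ by $e^{1-t_k}$ and integrate over the time increments, then over the labels. The $k$-th term is at most $e\,(z\gamma^{-1}\log(1+\gamma x))^k/k!$, which gives \eqref{integral}.

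Set $\gamma=1-\E[e^{-\theta(\nu-1)}]$, which is positive since $\mu\ne\delta_1$. Exponentiate \eqref{var} and bound the maximum by a sum. The Mecke formula and \eqref{integral} give the first estimate.

For the second one, let $\omega=(0,w]\times(0,1]$ and let $A$ be optimal in \eqref{var}. Set $Q_j=(0,2^jv]\times(2^{-j},1]$. Let $j\ge1$ be the least integer such that $A'=A\cap\{t>2^{-j}\}$ is contained in $Q_j$. By minimality, $S(A',v)$ contains $(0,2^iv)\times(2^{-i-1},2^{-i}]$ for $0\le i<j$. Hence $\area(S(A',v)\cap Q_j)\ge jv/2$. The sets $S(A',v)\cap Q_j$ and $S(A\setminus A')$ are disjoint subsets of $S(A,v)$. Applying \eqref{var} with $v=0$ to $A\setminus A'$, we get
$$-N_\omega(v)\le|A'|-\sum_{\xi\in\Xi\cap S(A',v)\cap Q_j}(\nu_\xi-1).$$
Exponentiate, and sum over all $j$ and all antichains $A'\subset Q_j\cap\{u\ge v\}$ which satisfy the area bound. The result does not depend on $w$. Using \eqref{integral} with $\gamma/2$, we find
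$$\E[e^{-\theta N^*(v)}]\le\sum_{j\ge1}e^{1-\gamma jv/4}(1+2^jv)^{2e^\theta/\gamma},$$
which is at most $Ce^{-cv}$ for large $v$.

Finally, \eqref{comp} gives $e^{\theta Y_h}\le e^{\theta R(1;1,h)}+\sum_{j\ge0}e^{\theta R(2^{j+1};1,h)}e^{-\theta N^*(2^j)}$. The two factors in each term are independent, so the third estimate follows from the first two.
\end{proof}

Until the limit is shown to exist, we define
$$\Lambda(\theta)=\limsup_{t\to\infty}\frac{\log\E[e^{\theta R(t)}]}{\log t}.$$
This function is convex and non-decreasing. It is finite by Proposition \ref{prop:mom} and Jensen's inequality. Set
$$\theta_*=\log\rho,\qquad\Lambda_0=\Lambda(\theta_*)-1,\qquad\theta_c=\inf\{\theta:\Lambda(\theta)>\Lambda_0\},$$
with $\theta_*=\Lambda_0=\theta_c=-\infty$ if $\rho=0$. If $\rho>0$, then $\theta_c<\theta_*\le0$ by continuity.

A \emph{record} is a $\prec$-minimal atom with label in $(0,1]$. Let $r(t)$ be the number of records up to time $t$. Records are roots, so $r(t)\le R(t)$. The number of records among $n$ labels has generating function $\prod_{i\le n}(1+(z-1)/i)$, whence $\E[z^{r(t)}]=t^{z-1+o(1)}$ for $z>0$. In particular,
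\begin{equation}\label{steep}
\Lambda(\theta)\ge e^\theta-1\qquad(\theta\ge0).
\end{equation}
The next lemma says that having few records costs a factor of about $1/t$.

\begin{lem}\label{lem:rec}
We have $\inf\Lambda\le\Lambda_0$. For each $\theta>\theta_c$, there are $\eta,\delta>0$ such that
$$\E[e^{\theta R(t)};\,r(t)\le\eta\log t]=O(t^{\Lambda(\theta)-\delta}).$$
\end{lem}

\begin{proof}
Let $\theta'>\theta_*$. By \eqref{lip}, adding an atom multiplies $e^{\theta'R}$ by at most $\max(e^{\theta'},e^{\theta'(1-\nu)})$, and this variable has a finite mean $g$. Let $T(A)$ be the set of points of $(0,1]\times(0,t]$ that are $\succ$ no point of $A$. An antichain $A$ of atoms is the set of records exactly when $T(A)$ contains no other atom. For $z\in(0,1)$ and conjugate exponents $q,q'$, the Mecke formula and H\"older's inequality give
\begin{align*}
\E[z^{r(t)}e^{\theta'R(t)}]&\le\int(zg)^{|A|}\,\E[e^{\theta'R(t)};\,\Xi\cap T(A)=\emptyset]\,dA\\
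&\le\|e^{\theta'R(t)}\|_q\int(zg)^{|A|}e^{-\area(T(A))/q'}dA=\|e^{\theta'R(t)}\|_q\;\E[(q'zg)^{r(t/q')}].
\end{align*}
The equality is the Mecke formula at intensity $1/q'$. Given $\eps>0$, take $q$ close to $1$ and then $z$ small, to get
\begin{equation}\label{peel}
\E[z^{r(t)}e^{\theta'R(t)}]=O(t^{\Lambda(\theta')-1+\eps}).
\end{equation}
As $r\le R$, it follows that $\inf\Lambda\le\Lambda(\theta')-1$ for all $\theta'>\theta_*$. This is the first claim, also when $\rho=0$.

If $\theta>\theta_c$, we can choose $\theta'\ge\theta$ with $\theta'>\theta_*$ and $\Lambda(\theta')-1<\Lambda(\theta)$: take $\theta'=\theta$ if $\theta>\theta_*$, and $\theta'$ slightly above $\theta_*$ otherwise. The expectation in the statement is at most $z^{-\eta\log t}$ times the left side of \eqref{peel}. We conclude by taking $\eps$ and then $\eta$ small.
\end{proof}

\section{Regeneration for the process on the quarter-plane}

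The construction depends on a base $b\in\{9,10\}$, a small number $a>0$ and a large integer $M$. For $l\in\mathbb Z$, set $t_l=ab^l$. The \emph{coordinates of level $l$} of a point $(u,t)$ are $(b^lu,t/t_l)$. In these coordinates, $\Xi$ is a Poisson process of intensity $a$, whatever the level. Set $\phi(v)=(M+\sqrt v)\one_{v>4}$. We say that $l$ is a \emph{cut} if the following two conditions hold in its coordinates.
\begin{itemize}
\item[(P)] There is no atom in $(0,3]\times(0,1]$, and $N_{(0,w]\times(1/4,1]}(v)\ge\phi(v)$ for all $w\ge v$.
\item[(F)] $R(v;1,t)-R(3;1,t)\le\phi(v)$ for all $v\ge3$ and $t\ge1$.
\end{itemize}
Condition (P) involves the atoms up to time $t_l$, and (F) the later ones. If $l$ is a cut then, still in its coordinates,
\begin{equation}\label{split}
R(w;s,t)=R(w;s,1)+R(3;1,t)\qquad(w\ge3,\ 0\le s\le1/4,\ t\ge1).
\end{equation}
Indeed, for $\omega=(0,w]\times(s,1]$ we have $N_\omega(3)=0$, and $N_\omega\ge\phi$ on $[0,w]$ by (M1). So the maximum in \eqref{comp} is reached at $v=3$.

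We show in Lemma \ref{lem:supp} that cuts have positive probability for suitable $a$ and $M$. Let $\bP=\P\{\,\cdot\mid0\hbox{ is a cut}\}$ and $\bar R(t)=R(3;t_0,t)$. Let $\tau$ be the first cut in $\{1,2,\ldots\}$, and set $X=\bar R(t_\tau)$ when $\tau<\infty$. Condition (P) at level $\tau$ forces $X\ge1$.

\begin{lem}\label{lem:renew}
Condition on $l\ge1$ being a cut. The cuts after $l$, shifted by $-l$, together with $(R(b^lt)-R(t_l))_{t\ge t_0}$, have the law of the positive cuts together with $\bar R$ under $\bP$. They are independent of the cuts before $l$ and of $(R(t))_{t\le t_l}$. The same holds with $(\bP,\bar R)$ in place of $(\P,R)$.
\end{lem}

\begin{proof}
The conditioning is a product event, so the atoms before and after $t_l$ remain independent. Let $j<l$. By \eqref{split}, the differences appearing in (F) at level $j$ are constant after time $t_l$. Hence the atoms before $t_l$ decide whether $j$ is a cut. Let $j>l$. Then (P) at level $j$ only asks of the atoms before $t_l$ that their labels exceed $3b^{-j}$, which is already granted. Hence the atoms after $t_l$ decide whether $j$ is a cut. The lemma now follows from \eqref{split} and scaling.
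\end{proof}

We now explain how to create a cut by a local modification. Fix $\nu_0\ge2$ with $\mu(\nu_0)>0$. A \emph{chain} will mean a $\prec$-increasing sequence of atoms of capacity $\nu_0$. In the coordinates of level $l$, set
$$B_l^-=(3,4)\times(1/2,1],\qquad B_l^+=(2,3)\times(1,2],\qquad B_l=B_l^-\cup B_l^+.$$
The level is \emph{shielded} if the content of each of $B_l^-$ and $B_l^+$ is a chain of $3M$ atoms. It is \emph{clear} if $(0,4]\times(0,1/4]$ is empty. It is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] The set $((0,4]\times(1/4,2])\setminus B_l$ is empty, and either $B_l$ is empty or $l$ is shielded.
\item[(G2)] For all $w\ge v>4$, we have $N_{(4,w]\times(1/4,1]}(v)\ge\sqrt v-M$ and
$$R((4,w]\times(1/4,1])-R((4,w]\times(1/4,1/2])\le M.$$
\item[(G3)] For all $t>2$, we have $R((1,4]\times(2,t])-R((1,2]\times(2,t])\le M$.
\item[(G4)] For all $t>1$ and all integers $j\ge0$,
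$$R((3b^j,4b^{j+1}]\times(1,t])-R((3b^j,4b^j]\times(1,t])\le2^j+M2^{-j-1}.$$
\end{itemize}
In these coordinates, $B_i\subset\{u>4,\,t<1/4\}$ for $i<l$, and $B_i\subset\{u<1,\,t>2\}$ for $i>l$. Thus, apart from the last clause of (G1), being clear and being good depend only on the atoms outside $\bigcup_iB_i$.

\begin{lem}\label{lem:shield}
A level which is clear, good and shielded is a cut.
\end{lem}

\begin{proof}
The box $(0,3]\times(0,1]$ is empty. Sort the atoms of $(0,w]\times(1/4,1]$, with $w\ge v>4$. Those of $B_l^-$ bring at least $6M$ lives. They lose at most $3M$ to each other and, by (M2) and (G2), at most $M$ to atoms on their right. Adding the lives in $(4,v)$, we find at least $2M+\sqrt v-M=\phi(v)$ lives below $v$. This is (P).

Next, we claim that $R(4;1,t)=R(3;1,t)$. For $t\le2$ this follows from (G1). For $t>2$, apply \eqref{comp} with $\omega=B_l^+$. We have $N_\omega(2)=0$ and $N_\omega(3)\ge3M$, while $R(4;2,t)\le R(2;2,t)+M$ by \eqref{transp} and (G3). So no $v\in(3,4]$ does better than $v=2$, which proves the claim. Finally, if $4b^j<v\le4b^{j+1}$, then \eqref{transp} and (G4) give $R(v;1,t)-R(4;1,t)\le2^{j+1}+M\le\phi(v)$. This is (F).
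\end{proof}

\begin{lem}\label{lem:many}
Let $\eta,H>0$. There is $\eps>0$ with the following property. If $a$ is small enough, and $M$ is large enough given $a$, then each level is good with probability at least $9/10$, and
$$\P\big\{r(t_{n+1})>\eta n,\hbox{ and fewer than $\eps n$ levels in $[2,n]$ are clear and good}\big\}=O(e^{-Hn}).$$
\end{lem}

\begin{proof}
We first count the clear levels. Let $J_l=(t_l/4,t_{l+1}/4]$. Delete the atoms before time $t_{l-1}/4$ and use (M1): the number of records during $J_l$ is at most a copy $Y^{(l)}$ of $Y_{b+1}$ which depends only on the atoms arriving in $J_{l-1}\cup J_l$. If $l\ge2$ is not clear, this number is also at most the number $\Pi_l$ of atoms in $(0,4b^{-l}]\times J_l$. The $\Pi_l$ are independent Poisson variables with mean at most $ab$. So, if at most $2\eps n$ levels in $[2,n]$ are clear, then
$$r(t_{n+1})\le r(t_2)+\sum_{l=2}^n\Pi_l+\sum_{l\in D}Y^{(l)}$$
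for some $D\subset\{2,\ldots,n+1\}$ with $|D|\le2\eps n+1$. Split the last sum according to the parity of $l$, and use H\"older's inequality. For any $\beta>0$, the probability that the right side exceeds $\eta n$ for some such $D$ is at most
$$C\,2^ne^{-\beta\eta n}\exp(abe^{4\beta}n)\,\E[e^{4\beta Y_{b+1}}]^{2\eps n}.$$
This is $O(e^{-Hn})$ if we take $\beta$ large, and then $\eps$ and $a$ small.

It remains to bound the probability that $\eps n$ levels in $[2,n]$ are not good. For each of (G1), (G2) and (G3), the failures at different levels involve disjoint regions and are independent. Condition (G1) fails with probability at most $7a$. The suprema of the differences in (G2) and (G3) have the law of $Y_3$. Also, $N^*(v)$ grows at least linearly a.s., by Proposition \ref{prop:mom} and the Borel--Cantelli lemma. So (G2) and (G3) fail with a probability that tends to $0$ as $M\to\infty$. By the binomial tail bound, for $a$ small and $M$ large, each of these three conditions fails $\eps n/4$ times with probability $O(e^{-Hn})$.

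Let $E_{l,j}$ be the event that (G4) fails at level $l$ for the index $j$. Exchanging the axes shows that its probability is $q_j=\P\{Y_{4b-3}>2^j+M2^{-j-1}\}$. For fixed $j$, and $l$ of fixed parity, these events are independent. H\"older's inequality with weights $2^{-j-2}$ gives
$$\E\Big[\exp\Big(\beta\sum_{l=2}^n\sum_{j\ge0}\one_{E_{l,j}}\Big)\Big]\le\exp\Big(n\sum_{j\ge0}q_je^{2^{j+2}\beta}\Big).$$
Since $Y_{4b-3}$ has all exponential moments, the last series tends to $0$ as $M\to\infty$, for each $\beta$. Markov's inequality with $\beta=4(H+1)/\eps$ concludes the proof.
\end{proof}

The following estimate is the heart of the argument.

\begin{prop}\label{prop:gap}
Let $\theta>\theta_c$. If $a$ is small enough, and $M$ is large enough given $a$, there is $\delta>0$ such that, uniformly in $t\in[t_n,t_{n+1}]$,
$$\E[e^{\theta R(t)};\hbox{ no cut in }[2,n]]=O(b^{(\Lambda(\theta)-\delta)n}).$$
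\end{prop}

\begin{proof}
Lemma \ref{lem:rec} allows us to discard the event $\{r(t)\le\eta n\}$, for some $\eta>0$ independent of $a$ and $M$. We can also discard the event of Lemma \ref{lem:many}, by the Cauchy--Schwarz inequality, if $H$ is large in terms of $\Lambda(\theta)$ and $\Lambda(2\theta)$. By Lemma \ref{lem:shield}, we are left with the event $\mathcal E$ that at least $\eps n$ levels in $[2,n]$ are clear and good, and none of these is shielded.

Let $\mathbb Q$ be the probability with density proportional to $e^{\theta R(t)}$. By \eqref{lip}, inserting the two chains in an empty $B_l$ changes $R(t)$ by at most $6M\nu_0$. Hence there is $c>0$, independent of $l$ and $t$, with the following property: given the atoms outside $B_l$, and given that $B_l$ is empty or $l$ is shielded, $l$ is shielded with $\mathbb Q$-probability at least $c$. Now condition on the atoms outside $\bigcup_iB_i$ and on the set of levels that satisfy the last clause of (G1). This determines the clear and good levels. Examining them one at a time, we get $\mathbb Q(\mathcal E)\le(1-c)^{\eps n}$. Since $\E[e^{\theta R(t)}]\le b^{(\Lambda(\theta)+o(1))n}$, the result follows.
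\end{proof}

We say that $(a,M)$ is \emph{admissible} for $\theta$ if this estimate holds, $a\le10^{-3}$, and each level is good with probability at least $9/10$. Any finite set of values $\theta>\theta_c$ has a common admissible pair. Define
$$p(n,k)=\bP\{n\hbox{ is a cut},\ \bar R(t_n)=k\}.$$

\begin{lem}\label{lem:supp}
For an admissible pair, cuts have positive probability, $p(1,2)>0$, and $p(n,3)>0$ for all $n\ge1$.
\end{lem}

\begin{proof}
With probability at least $4/5-50a>0$, the levels $0$ and $n$ are good and the boxes $(0,4]\times(0,t_1]$ and $(0,5b^{-n}]\times(0,2t_n]$ are empty. Choose $L$ such that, with positive probability, there are in addition at most $L$ atoms in $(0,3]\times(0,t_n]$. Insert chains so as to shield the levels $0$ and $n$, and insert a chain of $L$ atoms in $(4b^{-n},5b^{-n}]\times(2a,9a/4]$. The resulting event has positive probability. The two levels are still clear and good, so they are cuts.

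The chain of $L$ atoms has enough lives for all the original atoms counted in $\bar R(t_n)$, which come later and have larger labels. The only roots are therefore the first atoms of this chain, of $B_0^+$ and of $B_n^-$. Thus $\bar R(t_n)=3$. When $n=1$ there is no original atom to adopt, and omitting the chain of $L$ atoms gives $\bar R(t_1)=2$.
\end{proof}

\section{Sharp asymptotics for the process on $[0,1]$}

\begin{prop}\label{prop:qp}
The function $\Lambda$ is analytic on $(\theta_c,\infty)$, with $\Lambda''>0$. There is an analytic function $\psi>0$ on this interval such that, for each $\theta_0>\theta_c$, the following estimates hold uniformly, each with some $\delta>0$.
\begin{enumerate}
\item[\textup{(a)}] $\E[e^{\theta R(t)}]=\psi(\theta)t^{\Lambda(\theta)}(1+O(t^{-\delta}))$ for complex $\theta$ near $\theta_0$.
\item[\textup{(b)}] Given $\varphi_0>0$, $\E[e^{(\theta+i\varphi)R(t)}]=O(t^{\Lambda(\theta)-\delta})$ for real $\theta$ near $\theta_0$ and $\varphi_0\le|\varphi|\le\pi$.
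\end{enumerate}
\end{prop}

\begin{proof}
Take $(a,M)$ admissible for $\theta_0$. For $y\in[1,b]$, consider the power series in $s$
\begin{align*}
G_0&=\sum_{n\ge1}s^n\E[e^{\theta R(yt_n)};\tau>n],&G_1&=\sum_{n\ge1}s^n\E[e^{\theta R(t_n)};\tau=n],\\
G_2&=\sum_{n\ge0}s^n\bE[e^{\theta\bar R(yt_n)};\tau>n],&F&=\sum_{n\ge1}s^n\bE[e^{\theta X};\tau=n].
\end{align*}
Decomposing along the cuts in $[1,n]$ and using Lemma \ref{lem:renew}, we get
\begin{equation}\label{renewal}
\sum_{n\ge1}s^n\E[e^{\theta R(yt_n)}]=G_0+\frac{G_1G_2}{1-F}.
\end{equation}
We claim that, for some $\delta_0>0$, uniformly in $y$ and for $\re\theta$ close to $\theta_0$,
\begin{equation}\label{coef}
\hbox{the $n$-th coefficients of $G_0,G_1,G_2$ and $F$ are }O(b^{(\Lambda(\theta_0)-\delta_0)n}).
\end{equation}
Suppose first that $\theta=\theta_0$. For $G_0$, this is Proposition \ref{prop:gap}. For $G_2$, restrict the expectation in that proposition to the event that $1$ is a cut, and apply Lemma \ref{lem:renew}. The $n$-th coefficients of $G_1$ and $F$ are at most the $(n-1)$-th coefficients of $G_0$ and $G_2$ with $y=b$. Finally, each coefficient is log-convex in real $\theta$ and is $O(C^n)$ at $\theta_0\pm1$. This extends the bound to $\re\theta$ near $\theta_0$, with a smaller $\delta_0$.

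For real $\theta$, the left side of \eqref{renewal} has radius of convergence $b^{-\Lambda(\theta)}$, since $R$ is monotone. If $\theta$ is near $\theta_0$, the four series have larger radii, and their coefficients are non-negative. This forces $F(\theta,b^{-\Lambda(\theta)})=1$, that is,
\begin{equation}\label{malthus}
\bE[e^{\theta X}b^{-\Lambda(\theta)\tau};\tau<\infty]=1.
\end{equation}
As $\partial_sF>0$, the implicit function theorem shows that $\Lambda$ extends analytically near $\theta_0$. Let $\bP_\theta$ be the law of $(\tau,X)$ tilted by the weight in \eqref{malthus}. It has an exponential moment by \eqref{coef}. Differentiating \eqref{malthus} gives
\begin{equation}\label{deriv}
\Lambda'(\theta)=\frac{\bE_\theta[X]}{\bE_\theta[\tau]\log b},\qquad\Lambda''(\theta)=\frac{\bE_\theta[(X-\Lambda'(\theta)\tau\log b)^2]}{\bE_\theta[\tau]\log b}.
\end{equation}
By Lemma \ref{lem:supp}, $(\tau,X)$ takes both values $(1,2)$ and $(1,3)$ with positive probability. Hence $\Lambda''>0$. For the same reason, with $s_0=b^{-\Lambda(\theta_0)}$, the only solution of $F(\theta_0+i\varphi,s)=1$ with $|s|\le s_0$ and $|\varphi|\le\pi$ is $(\varphi,s)=(0,s_0)$.

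We apply Cauchy's formula to \eqref{renewal}, on a circle of radius slightly larger than $s_0$. In the situation of (b), compactness shows that there is no pole inside, and (b) follows. For complex $\theta$ near $\theta_0$, there is exactly one pole. It is simple and located at $b^{-\Lambda(\theta)}$. Writing $t=yt_n$, we obtain
$$t^{-\Lambda(\theta)}\E[e^{\theta R(t)}]=\psi_b(\theta,t)+O(t^{-\delta}),$$
where $\psi_b$ is analytic in $\theta$, positive for real $\theta$, and satisfies $\psi_b(\theta,bt)=\psi_b(\theta,t)$. It is continuous in $t$, being the locally uniform limit of the left side evaluated at $b^nt$.

We now use both bases. The expansion for $b=10$ shows that $\psi_9(\theta,10t)-\psi_9(\theta,t)\to0$ as $t\to\infty$. This difference is invariant under $t\mapsto9t$, so it vanishes. Since $\log10/\log9$ is irrational, $\psi_9$ does not depend on $t$. This proves (a).
\end{proof}

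\begin{proof}[Proof of Theorem \ref{theo:main} (i) and (ii)]
Since $\dr$ is non-decreasing and independent of $K$, we have for real $\theta$
\begin{equation}\label{crude}
\E[e^{\theta\dr(n)}]\le2\max\big(\E[e^{\theta R(n/2)}],\E[e^{\theta R(2n)}]\big).
\end{equation}
Let $\zeta_n$ be the smallest label carrying a life after $n$ steps. Step $n+1$ creates a root exactly when $U_{n+1}<\zeta_n$. So, for complex $\theta$,
$$\E[e^{\theta\dr(n+1)}]-\E[e^{\theta\dr(n)}]=(e^\theta-1)\,\E[\zeta_ne^{\theta\dr(n)}].$$
By scaling and Proposition \ref{prop:mom},
$$\P\{\zeta_n>n^{-9/10}\}\le\frac{\P\{N^*(n^{1/10})=0\}}{\P\{K_n=n\}}\le C\sqrt n\,e^{-cn^{1/10}}.$$
By \eqref{crude} and the Cauchy--Schwarz inequality, the increment above is therefore $O(n^{\Lambda(\re\theta)-9/10})$, locally uniformly in $\re\theta>\theta_c$. The event $|K_n-n|>n^{2/3}$ is negligible in the same way. Summing at most $n^{2/3}$ increments, we get
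$$\E[e^{\theta R(n)}]-\E[e^{\theta\dr(n)}]=O(n^{\Lambda(\re\theta)-1/5}).$$
After shrinking the neighbourhoods, (a) and (b) thus hold for $\dr(n)$. This proves (i).

By \eqref{steep}, $\Lambda'$ maps $(\theta_c,\infty)$ onto $(x_c,\infty)$. For $\theta$ as in (ii), write
$$\P\{\dr(n)=k\}=\frac1{2\pi}\int_{-\pi}^\pi e^{-(\theta+i\varphi)k}\,\E[e^{(\theta+i\varphi)\dr(n)}]\,d\varphi.$$
Take $\varphi_0$ small. By (a), (b) and compactness, this equals
$$\frac{n^{-I(x)}}{2\pi}\Big(\int_{-\varphi_0}^{\varphi_0}\psi(\theta+i\varphi)\,n^{\Lambda(\theta+i\varphi)-\Lambda(\theta)-i\varphi\Lambda'(\theta)}d\varphi+O(n^{-\delta})\Big).$$
The exponent of $n$ in the integral is $-\Lambda''(\theta)\varphi^2/2-i\Lambda'''(\theta)\varphi^3/6+O(\varphi^4)$. Laplace's method gives (ii), the corrections of relative order $(\log n)^{-1/2}$ being odd in $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
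For the cumulants, take logarithms in (i) near $0$ and use Cauchy's estimates. Next, take $(a,M)$ admissible for $\theta=0$. By \eqref{coef} and Lemma \ref{lem:renew}, there are a.s. infinitely many positive cuts $\tau_1<\tau_2<\cdots$. The increments of $(\tau_j,R(t_{\tau_j}))$ are i.i.d. and have an exponential moment. By \eqref{deriv}, the increments of $R(t)-c_\mu\log t$ between cuts are centered, with variance $\Lambda''(0)\bE[\tau]\log b$. Also, $\log t_{\tau_j}\sim j\,\bE[\tau]\log b$. The Hartman--Wintner law of the iterated logarithm then gives the result for $R$ along the times $t_{\tau_j}$. Between the $j$-th cut and the next one, both $R(t)$ and $\log t$ vary by $O(\log j)$ a.s., so it holds along all times. Finally, the arrival time of the $n$-th atom is a.s. equivalent to $n$.
\end{proof}

\section{The lower tail and the phase transition}

We first bound from below the probability of having few roots, by inserting atoms of large capacity. Fix an admissible pair, and $k_0$ such that $c_0=\P\{1\hbox{ is a cut},\,R(t_1)=k_0\}>0$. Given \emph{blocks} $(n_1,k_1),\ldots,(n_m,k_m)$ in $\N^2$, set $l_i=1+n_1+\dots+n_i$. Consider the event that $l_0,\ldots,l_m$ are cuts, that $R(t_1)=k_0$, and that $k_i$ roots are created during $(t_{l_{i-1}},t_{l_i}]$ for each $i$. Its probability is $c_0\prod_ip(n_i,k_i)$. On this event, the box
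$$W_i=(2b^{-l_i},3b^{-l_i}]\times(t_{l_{i-1}}/2,t_{l_{i-1}}]$$
is empty, and its points are $\prec$ all the atoms arriving during $(t_{l_{i-1}},t_{l_i}]$. To \emph{cover} block $i$ is to insert in $W_i$ one atom of capacity at least $k_i$. This atom can adopt the $k_i$ roots of the block. The boxes $W_i$ are disjoint, so covering the blocks in a set $D$ produces an event of probability
\begin{equation}\label{cover}
c_0\prod_{i\notin D}p(n_i,k_i)\prod_{i\in D}\hat p(n_i,k_i),\qquad\hbox{where }\ \hat p(n,k)=\frac a2\,b^{-n}\,\P\{\nu\ge k\}\,p(n,k).
\end{equation}
On this new event, $R(t_{l_m})\le k_0+|D|+\sum_{i\notin D}k_i$, by optimality of the algorithm.

Note also that, if the pair is admissible for $\theta$, then $p_\theta(n,k)=e^{\theta k}b^{-\Lambda(\theta)n}p(n,k)$ is the probability that the random walk with step law $\bP_\theta$ visits $(n,k)$.

\begin{prop}\label{prop:low}
Assume that $\rho>0$.
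\begin{enumerate}
\item[\textup{(a)}] For $\theta>\theta_c$, $\alpha\in[0,1]$ and $x>\alpha\Lambda'(\theta)$,
$$\liminf_{n\to\infty}\frac{\log\P\{\dr(n)\le x\log n\}}{\log n}\ge\alpha\big(\Lambda(\theta)-\theta\Lambda'(\theta)\big)+(1-\alpha)\Lambda_0.$$
\item[\textup{(b)}] If the series in \eqref{crit} diverges, then $\theta_c=-\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take a pair admissible for $\theta$ and $\theta_*$. By the law of large numbers, there are blocks $(n_j,k_j)$ with $n_j\sim j\bE_\theta[\tau]$, $k_j\sim j\bE_\theta[X]$ and $p_\theta(n_j,k_j)\ge cj^{-2}$. By \eqref{deriv},
$$k_j\sim\Lambda'(\theta)\,n_j\log b,\qquad p(n_j,k_j)=b^{(\Lambda(\theta)-\theta\Lambda'(\theta)+o(1))n_j}.$$
Let $(n_j^*,k_j^*)$ be the corresponding blocks for $\theta_*$. We have $k^*_{j+1}\sim k^*_j$, and the tail of $\nu$ is monotone. Hence $\P\{\nu\ge k_j^*\}\ge\rho^{k_j^*}e^{-o(j)}$ along a subsequence, and along it $\hat p(n_j^*,k_j^*)\ge b^{(\Lambda_0-o(1))n_j^*}$.

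Fix a large $j$ in this subsequence. Apply \eqref{cover} with $\lceil\alpha\ell/n_j\rceil$ uncovered blocks $(n_j,k_j)$ and $\lceil(1-\alpha)\ell/n_j^*\rceil$ covered blocks $(n_j^*,k_j^*)$. Letting $\ell\to\infty$ and then $j\to\infty$ proves the bound for $R(t)$. It carries over to $\dr(n)$ because $\P\{\dr(n)\le k\}\ge\P\{R(2n)\le k\}-e^{-cn}$.

(b) Suppose that all the blocks are covered. The inserted atoms are then exactly the records with label at most $3/b$ and time at most $t_{l_m}$. Their labels determine the $l_i$, and removing them we recover the $k_i$. So distinct sequences of blocks with the same $l_m$ give disjoint events. For $\theta\le0$ and $s>0$, it follows that
$$\sum_{n\ge1}s^n\E[e^{\theta R(t_n)}]\ge c_0e^{\theta k_0}s\sum_{m\ge0}\big(e^\theta\hat F(s)\big)^m,\qquad\hbox{where }\ \hat F(s)=\sum_{n,k}s^n\hat p(n,k).$$
Now
$$\hat F(b^{-\Lambda_0})=\frac a2\sum_k\rho^{-k}\P\{\nu\ge k\}\sum_np_{\theta_*}(n,k).$$
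The variable $X$ is aperiodic, as it takes the values $2$ and $3$. By the renewal theorem, the inner sum tends to $1/\bE_{\theta_*}[X]>0$. Hence $\hat F(b^{-\Lambda_0})=\infty$, and $e^\theta\hat F(s)\ge1$ for some $s<b^{-\Lambda_0}$. The radius of convergence $b^{-\Lambda(\theta)}$ is at most this $s$. Thus $\Lambda(\theta)>\Lambda_0$ for every $\theta\le0$.
\end{proof}

The converse of (b) requires one more estimate. For $\rho>0$, set $\lambda=-\Lambda_0=1-\Lambda(\theta_*)\ge1$.

\begin{lem}\label{lem:green}
Assume that $\rho>0$. There are $\delta,C>0$ such that, for all $k\ge0$ and $\sigma\in(0,1]$,
$$\rho^k\int_0^\infty(1+x)^{\lambda-2}\,\E\big[e^{2\delta(R(x)-R(\sigma x))};\,R(x)=k\big]\,dx\le C\sigma^{-1/2}.$$
\end{lem}

\begin{proof}
Take a pair admissible for $\theta_*$. Set $\Lambda_*=\Lambda(\theta_*)$ and $\theta'=\theta_*+2\delta$, and let $j\ge0$ be the least integer with $b^{-j}\le\sigma$. The range $x\le t_1$ contributes $O(1)$. Writing $x=yt_n$ elsewhere, it suffices to bound, uniformly in $y\in[1,b]$,
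$$\sum_{n\ge1}b^{-\Lambda_*n}\rho^k\,\E\big[e^{2\delta(R(yt_n)-R(t_{n-j}))};\,R(yt_n)=k\big].$$
Decompose according to the last cut $l$ in $[1,n-j]$ and the value $k'$ of $R(t_l)$. Bound $R(t_{n-j})$ from below by $k'$. Since $X\ge1$, the second coordinate of the tilted walk visits $k'$ at most once, so that
$$\sum_{l\ge1}b^{-\Lambda_*l}\rho^{k'}\P\{l\hbox{ is a cut},\,R(t_l)=k'\}\le G_1(\theta_*,b^{-\Lambda_*})<\infty.$$
Using Lemma \ref{lem:renew}, setting $m=n-j-l$ and summing over $k'$, we find a contribution of at most
$$C\sum_{m\ge0}b^{-\Lambda_*(m+j)}\,\bE[e^{\theta'\bar R(yt_{m+j})};\,\tau>m].$$
Proposition \ref{prop:qp} and the bound $\bP\le C\,\P$ give $\bE[e^{\theta'\bar R(yt_i)}]\le Cb^{\Lambda(\theta')i}$. Splitting at the cut $\tau$ and using \eqref{coef}, we see that the last expectation is at most $Cb^{(\Lambda_*-\delta_0)m+\Lambda(\theta')j}$ when $\delta$ is small.

If there is no cut in $[1,n-j]$, bound $R(t_{n-j})$ from below by $0$. The terms with $n>j$ are treated in the same way, with $G_0,G_1$ in place of $G_2,F$. Each term with $n\le j$ is at most $Cb^{(\Lambda(\theta')-\Lambda_*)n}$. The total is at most $C(j+1)b^{(\Lambda(\theta')-\Lambda_*)j}$, which is $O(\sigma^{-1/2})$ for small $\delta$.
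\end{proof}

\begin{prop}\label{prop:freeze}
If \eqref{crit} holds, then $\theta_c>-\infty$.
\end{prop}

\begin{proof}
We explore the running minimum by boxes of unit area. Set $T_0=0$, $m_0=1$ and, for $i\ge1$,
$$T_i=T_{i-1}+1/m_{i-1},\qquad\Gamma_i=(0,m_{i-1})\times(T_{i-1},T_i].$$
Let $m_i$ be the smallest label in $\Gamma_i$, or $m_{i-1}$ if $\Gamma_i$ is empty. Let $n_i$ be the number of atoms in $\Gamma_i$ and $V_i$ their total capacity. Let $\sigma_i$ be the fraction of the duration of $\Gamma_i$ that elapses before its first atom, with $\sigma_i=1$ if it is empty. Once rescaled, the boxes $\Gamma_i$ carry i.i.d. Poisson processes. Given all of them, the boxes
$$Q_i=(m_i,m_{i-1})\times(T_i,T_{i+1}],\qquad\hbox{of area }x_i=m_{i-1}/m_i-1,$$
carry independent Poisson processes. Let $Q_i'$ be the part of $Q_i$ that precedes the first atom of $\Gamma_{i+1}$; its area is $\sigma_{i+1}x_i$. Set
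$$d_i=R(Q_i)-V_i,\qquad\Delta_i=R(Q_i)-R(Q_i')\ge0,\qquad\Delta_0=0.$$

Points in different boxes $Q_i$ are incomparable. The atoms in the shadow of a point of $Q_i$ lie in $\Gamma_i\cup Q_i\cup\Gamma_{i+1}$, and those in the shadow of a point of $Q_i'$ lie in $\Gamma_i\cup Q_i'$. If $T_{j+1}\le t$, we deduce three lower bounds:
$$R(t)\ge\sum_{i\le j}\one_{n_i\ge1},\qquad R(t)\ge\sum_{i\le j}(d_i-\Delta_i)^+,\qquad R(t)\ge\sum_{i\le j}\big(d_i+(d_i+\Delta_{i-1})^-\big)-V_{j+1}.$$
The first one counts records. For the second, use in \eqref{var} the union of optimal antichains of those $Q_i'$ for which $d_i>\Delta_i$. For the third, let $D=\{i\le j:d_i+\Delta_{i-1}\ge0\}$. For each $i\in D$, use an optimal antichain of $Q_i$ if $i+1\in D\cup\{j+1\}$, and one of $Q_i'$ otherwise. This gives $R(t)\ge\sum_{i\in D}d_i-\sum_{i\le j,\,i\notin D}\Delta_{i-1}-V_{j+1}$, as claimed.

Take $\delta$ from Lemma \ref{lem:green} and set $\delta'=\min(\delta,-\theta_*)$. Let $e^\theta=ze^{-\delta}\rho$, where $z\in(0,1)$ will be chosen small. Apply the three bounds to the three factors of $e^{\theta R(t)}$, in this order. Since $\prod_{i\le j}(1+x_i)=1/m_j$, we obtain
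\begin{equation}\label{product}
e^{\theta R(t)}\le m_j^\lambda\,\rho^{-V_{j+1}}\prod_{i\le j}\Phi_i,\qquad\Phi_i=z^{\one_{n_i\ge1}}(1+x_i)^\lambda\rho^{d_i}e^{-\delta d_i^+-\delta'd_i^-+2\delta\Delta_i}.
\end{equation}

Condition on all the pairs $(n_i,V_i)$. The variables $x_i$ and $\sigma_i$ are then all independent, and so are the $\Phi_i$. The conditional mean of $\sigma_i^{-1/2}$ is at most $2(n_i+1)$. If $n_i=0$, then $\Phi_i=1$. Otherwise $x_i$ has a density bounded by $n_i(1+x)^{-2}$. By Lemma \ref{lem:green}, the conditional mean of $\Phi_i$ is therefore at most
$$(n_{i+1}+1)\big(\one_{n_i=0}+Cz\,n_ih(V_i)\big),\qquad\hbox{where }\ h(V)=\rho^{-V}\sum_{k\ge0}e^{-\delta(k-V)^+-\delta'(k-V)^-}.$$
If $\rho<1$, then $h(V)\le C\rho^{-V}$ and \eqref{crit} gives $\E[\rho^{-\nu}]<\infty$. If $\rho=1$, then $h(V)\le C(V+1)$ and \eqref{crit} gives $\E[\nu]<\infty$. As $n_1$ is Poisson with mean $1$, in both cases $\E[(n_1+1)^2h(V_1)]<\infty$. Grouping each factor $n_i+1$ with the index $i$, we find
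$$\E\Big[\rho^{-V_{j+1}}\prod_{i\le j}\Phi_i\Big]\le C(e^{-1}+Cz)^j\le C2^{-j}$$
for $z$ small enough.

Let $t>3$ and let $\mathcal A$ be the event that $(0,3/t]\times(0,t]$ is empty. Define $j$ by $T_{j+1}\le t<T_{j+2}$. On $\mathcal A$, we have $T_{j+2}-T_j\le2t/3$. Hence $t/3\le T_j\le j/m_j$, that is, $m_j\le3j/t$. Summing \eqref{product} over the possible values of $j$, we conclude that
$$e^{-3}\,\E[e^{\theta R(t-3)}]=\E[e^{\theta R(t)};\mathcal A]\le C\sum_{j\ge1}(3j/t)^\lambda2^{-j}=O(t^{\Lambda_0}).$$
Thus $\Lambda(\theta)\le\Lambda_0$, so that $\theta_c\ge\theta$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{theo:main} and \ref{theo:trans}]
Recall that $\theta_c=-\infty$ when $\rho=0$. The criterion \eqref{crit} thus follows from Propositions \ref{prop:low}(b) and \ref{prop:freeze}.

For $\rho>0$, Proposition \ref{prop:low}(a) with $\alpha=0$ and $x\downarrow0$ shows that the lower limit of $\log\E[e^{\theta\dr(n)}]/\log n$ is at least $\Lambda_0$, for every $\theta$. By \eqref{crude}, the upper limit is at most $\Lambda(\theta)$. So for $\theta\le\theta_c$ the limit exists and equals $\Lambda(\theta)=\Lambda_0$. For $\theta>\theta_c$ it exists by (i). Together with Lemma \ref{lem:rec}, this also gives $I(0)=-\inf\Lambda=-\Lambda_0$, whatever the value of $\rho$.

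Suppose that $\theta_c=-\infty$. Fix one admissible pair and use \eqref{cover} with uncovered blocks, all equal to $(n,3)$. This gives $\Lambda(\theta)\ge(3\theta+\log p(n,3))/(n\log b)$ for all $\theta$, where $p(n,3)>0$ by Lemma \ref{lem:supp}. Letting $\theta\to-\infty$, we get $x_c\le3/(n\log b)$ for every $n$. Hence $x_c=0$.

It remains to prove (iii). The upper bound is Chernoff's inequality. The lower bound near a point $x>x_c$ follows from (ii). Let $0<x\le x_c$. Then $\theta_c$ is finite, and $I(x)=\theta_cx-\Lambda_0$ is strictly decreasing on $[0,x_c]$. In Proposition \ref{prop:low}(a), let $\theta\downarrow\theta_c$ and then $\alpha\uparrow x/x_c$. We obtain $\P\{\dr(n)\le x\log n\}\ge n^{-I(x)-o(1)}$. For $x'<x$, the probability $\P\{\dr(n)\le x'\log n\}$ is negligible in comparison, by the upper bound. This gives the lower bound near $x$. Finally, $I$ is convex and lower semicontinuous, so $I(0)=\lim_{x\downarrow0}I(x)$, and the lower bound near $0$ follows.
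\end{proof}

\end{document}
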